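\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Nil}{\mathfrak{n}}
\newcommand{\Gl}{\mathfrak{gl}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Zeta}{\mathsf{Z}}
\DeclareMathOperator{\ask}{ask}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Uni}{U}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diag}{diag}
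\DeclareMathOperator{\trace}{trace}

\title{Denominators of ask zeta functions:\\ optimal bounds for their poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \small
  Rossmann proved that the ask zeta function of a module of matrices over a
  compact discrete valuation ring of characteristic zero is rational.
  We show that its denominator can be chosen to depend only on the size of the
  matrices and the rank of the module. For all values of these parameters, we
  determine the optimal bounds for the real parts and the orders of the poles.
  The underlying divisibility theorem holds in every characteristic.
  For Lie algebras of strictly upper triangular $d\times d$ matrices, we show
  that all poles have real part at least $1/(d-1)$. This answers a question of
  Rossmann, and the order of magnitude is best possible.
  Finally, we show that his theorem on bounded denominators fails in every
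  positive characteristic.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this article is the denominator of an ask zeta function.
We first recall these functions and what is known about their poles.

\paragraph{Ask zeta functions.}
Throughout, $K$ is a non-Archimedean local field with normalised valuation
$\nu$, valuation ring $\fO$, and maximal ideal $\fP=\pi\fO$. Its residue field
has size $q$ and characteristic $p$. We write $\fO_n=\fO/\fP^n$. The valuation
of a vector is the least valuation of an entry, and vectors of valuation zero
are called \emph{primitive}. We let $\ord$ be the $p$-adic valuation on
$\overline{\QQ}_p$, scaled so that $\ord(q)=1$.

For a submodule $M\subset\Mat_{d\times e}(\fO)$, let $M_n$ be its image in
$\Mat_{d\times e}(\fO_n)$. Matrices act on row vectors. Rossmann~\cite{R1}
introduced the \emph{ask zeta function}
\[
  \Zeta_M(T)=\sum_{n=0}^\infty \ask(M_n)T^n,
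  \qquad
  \ask(M_n)=|M_n|^{-1}\sum_{a\in M_n}|\Ker(a)|,
\]
and related it to the enumeration of orbits and conjugacy classes of linear
groups. We write $\zeta_M(s)=\Zeta_M(q^{-s})$.

\paragraph{Rationality and poles.}
The main theorem of \cite{R1} (Theorem~1.4, refined in Theorem~4.10) states
that if $K$ has characteristic zero, then $\Zeta_M(T)$ is a polynomial over
$\QQ$ divided by a product of factors $1-q^aT^b$. These factors depend on $M$
and are not specified. All poles of $\zeta_M(s)$ have real part at most $d$ by
\cite[Prop.~3.3]{R1}. Their extent to the left was not determined. The module
$\Mat_{d\times e}(\fO)$ has the real poles $0$ and $d-e$, but
\cite[Ex.~9.1]{R1} is a module of $3\times3$ matrices of rank $4$ with a pole
at $-1$. Later work describes the ask zeta functions of particular families,
such as those attached to hypergraphs \cite{RV} and hyperplane
arrangements~\cite{Sch}.

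Our approach to small poles goes back to Segers~\cite{Seg}. He deduced from the
divisibility of numbers of solutions of congruences that the poles of Igusa's
zeta function in $N\ge2$ variables have real part at least $-N/2$.
Reunbrouck~\cite{Reu} and Petschick and Reunbrouck~\cite{PR} use the same
connection for zeta functions of groups and algebras.

\paragraph{Results I: a sharp form of the rationality theorem.}
Given $d,e,\ell\ge1$, let $d_1\le d_2\le d_3$ be these three numbers in
increasing order. Define
\[
  \rho=\rho(d,e,\ell)=
  \begin{cases}
    \max(d_2,\,d_1+d_2-2), & \text{if } d_3\ge d_1+d_2-2,\\[2pt]
    (d+e+\ell-3)/2, & \text{if } d_3\le d_1+d_2-3.
  \end{cases}
\]

\begin{thm}\label{thm:main}
  Let $d,e,\ell\ge1$. There are finitely many pairs
  $(a_i,b_i)\in\ZZ\times\NN$, depending only on $(d,e,\ell)$ and satisfying
  \[
    d-\rho\le a_i/b_i\le d,
  \]
  such that the following holds for every $\fO$ of characteristic zero and
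  every submodule $M\subset\Mat_{d\times e}(\fO)$ of rank at most $\ell$.
  \begin{enumerate}
  \item $\Zeta_M(T)\prod_i(1-q^{a_i}T^{b_i})\in\ZZ[1/q][T]$. In particular,
    every pole of $\zeta_M(s)$ has real part in $[d-\rho,d]$.
  \item Every pole of $\zeta_M(s)$ has order at most $\min(d,e,\ell)+1$.
  \end{enumerate}
  These bounds are optimal for every $(d,e,\ell)$ and every such $\fO$: there
  are modules with a pole at $d-\rho$, with a pole at $d$, and with a pole of
  order $\min(d,e,\ell)+1$.
\end{thm}

For instance, if $d,e\ge2$ and the rank is unrestricted, then the least
possible real part is $2-e$. Thus \cite[Ex.~9.1]{R1} is extremal. If
$d=e=\ell\ge3$, then the least possible real part is $(3-d)/2$. The main point
of Theorem~\ref{thm:main} is the exact value of $\rho$. The uniformity of the
denominator and the bound on orders come from applying Igusa's method to a
suitable integral.

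Part of this survives in positive characteristic. Generators
$m_1,\dots,m_\ell$ of $M$ define the trilinear form
\begin{equation}\label{eq:F}
  F(x,w,y)=x\,(w_1m_1+\dots+w_\ell m_\ell)\,y
\end{equation}
on $K^d\times K^\ell\times K^e$, where $y$ is a column. Let $\kappa(M)$ be the
least number $r_1+r_2$ such that $F$ becomes zero when two of the three spaces
are replaced by suitable subspaces of codimensions $r_1$ and $r_2$. Clearly
$\kappa(M)\le\min(d,e,\ell)$. Moreover, $\kappa(M)\le2g$ if every matrix in $M$
has rank at most $g$. Indeed, by a lemma of Flanders~\cite{Fla}, the kernel of
an element of $M\otimes K$ of maximal rank is mapped into the image of that
element by all of $M$.

\begin{thm}\label{thm:anychar}
  Let $\fO$ have arbitrary characteristic and let
  $M\subset\Mat_{d\times e}(\fO)$ have rank at most $\ell$.
  \begin{enumerate}
  \item $\ord(\ask(M_n))\ge(d-\rho)n-O(1)$ as $n\to\infty$.
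  \item Suppose that $K$ has characteristic zero or that $\kappa(M)\le4$. Then
    $\Zeta_M(T)$ is rational, and every pole of $\zeta_M(s)$ has real part in
    $[d-\rho,d]$ and order at most $\kappa(M)+1$.
  \end{enumerate}
\end{thm}

We do not prove rationality for all modules in positive characteristic, the
problem raised in \cite[\S4.3.4]{R1}. As noted there, it would follow from
embedded resolution of singularities over the imperfect field $K$. So would the
rest of Theorem~\ref{thm:anychar}(ii). For recent announcements concerning
resolution in positive characteristic, see \cite{PS}; we make no use of them.

\paragraph{Results II: Lie algebras.}
Let $K$ have characteristic zero. For a Lie subalgebra $\fg\subset\Gl_d(\fO)$,
the coefficients of $\Zeta_\fg(T)$ have bounded denominators
\cite[Thm~1.6]{R1}. By Lemma~\ref{lem:poles} below, this means that all poles
have real part at least $0$, a bound attained by $\Gl_d(\fO)$. Let $\Nil_d$
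denote the Lie algebra of strictly upper triangular matrices. Rossmann
\cite[Question~9.4]{R1} asked whether, for a Lie subalgebra of $\Nil_d$ over
the ring of integers of a number field, the real poles are positive at almost
all places. This is true, and no place has to be excluded.

\begin{thm}\label{thm:nil}
  Let $\fO$ have characteristic zero.
  \begin{enumerate}
  \item If $d\ge2$ and $\fg\subset\Nil_d(\fO)$ is a Lie subalgebra, then every
    pole of $\zeta_\fg(s)$ has real part at least $1/(d-1)$.
  \item If $d\ge10$ is even and $p\ge d$, then there is a Lie subalgebra
    $\fg\subset\Nil_d(\fO)$ such that $\zeta_\fg(s)$ has a pole of real part
    at most $6/(d-2)$.
  \end{enumerate}
\end{thm}

It was left open in \cite[\S1]{R1} whether the theorem on bounded denominators
has an analogue in positive characteristic. Its statement turns out to be false
there.

\begin{thm}\label{thm:charp}
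  Let $\fO$ have characteristic $p$. There is a Lie subalgebra
  $\fg\subset\Gl_{p+2}(\fO)$ such that
  $\ord(\ask(\fg_n))=-\lceil n/p\rceil-2$ for all $n>1$ with
  $n\equiv1\pmod p$.
\end{thm}

\paragraph{Outline.}
The divisibility statement, Theorem~\ref{thm:anychar}(i), is proved in
\S\ref{s:div}. In \S\ref{s:rat}, we prove Theorem~\ref{thm:anychar}(ii) and the
bounds in Theorem~\ref{thm:main}. Their optimality is shown in \S\ref{s:sharp}.
Theorems~\ref{thm:nil}--\ref{thm:charp} are proved in~\S\ref{s:lie}.

\section{Divisibility properties of average sizes of kernels}\label{s:div}

In this section, $K$ has arbitrary characteristic.

\subsection{Reminder: poles and $p$-adic valuations}

\begin{lemma}[Cf.\ \cite{Seg}]\label{lem:poles}
  Let $Z(T)=\sum_nc_nT^n=f(T)/\prod_i(1-q^{a_i}T^{b_i})$, where $f\in\QQ[T]$ and
  $(a_i,b_i)\in\ZZ\times\NN$, and let $\sigma$ be real. Then all poles of
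  $Z(q^{-s})$ have real part at least $\sigma$ if and only if
  $\ord(c_n)\ge\sigma n-O(1)$.
\end{lemma}
\begin{proof}
  Write $Z$ in lowest terms. Each irreducible factor of the denominator divides
  some $1-q^aT^b$. Its complex roots give poles of real part $a/b$, and its
  roots $\tau\in\overline\QQ_p$ satisfy $\ord(\tau)=-a/b$. For large $n$, we
  have $c_n=\sum_\tau P_\tau(n)\tau^{-n}$ with polynomials $P_\tau$. This proves
  the ``only if'' part. Conversely, the bound on $c_n$ makes the series converge
  on the disc $\ord(T)>-\sigma$, which therefore contains no $\tau$.
\end{proof}

\subsection{Trilinear forms}\label{ss:tri}

Fix a character $\psi$ of $(K,+)$ which is trivial on $\fO$ but not on
$\pi^{-1}\fO$. Haar measures are normalised so that $\fO$ has volume $1$. For
$F$ as in \eqref{eq:F}, let
\[
  \beta_n=\int_{\fO^d\times\fO^\ell\times\fO^e}\psi(\pi^{-n}F),
  \qquad B(t)=\sum_{n=0}^\infty\beta_nt^n.
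\]
Integration over $y$ shows that $\beta_n$ is the volume of the set of $(x,w)$
with $x\sum w_im_i\equiv0\pmod{\fP^n}$. As $\sum w_im_i$ is uniformly
distributed in $M_n$, we obtain
\begin{equation}\label{eq:ZB}
  \ask(M_n)=q^{dn}\beta_n,\qquad \zeta_M(s)=B(q^{d-s}).
\end{equation}
The three arguments of $F$ play the same role in $B(t)$; this is the duality
studied in \cite{R2}. Every trilinear form over $\fO$ of the given format
arises from a module of rank at most $\ell$. We may thus regard $F$ as an
arbitrary trilinear form on $\fO^{d_1}\times\fO^{d_2}\times\fO^{d_3}$, or as a
bilinear map $\Phi\colon\fO^{d_1}\times\fO^{d_2}\to\fO^{d_3}$.

Let $Y\subset\PP^{d_1-1}_\fO\times\PP^{d_2-1}_\fO$ be the zero scheme of $\Phi$
and put
\[
  P_Y(t)=\sum_{m=1}^\infty\#Y(\fO_m)\,q^{-(d_1+d_2-2)m}t^m.
\]

\begin{lemma}\label{lem:Y}
  $\displaystyle
  B(t)=\frac{1-q^{-d_1-d_2}t+(1-q^{-1})^2P_Y(t)}{(1-q^{-d_1}t)(1-q^{-d_2}t)}$.
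\end{lemma}
\begin{proof}
  The number $\beta_n$ is the volume of $\{\Phi\equiv0\bmod\fP^n\}$. Let $\mu_m$
  be the volume of the set of pairs of primitive vectors with
  $\Phi\equiv0\pmod{\fP^m}$. Then $\mu_0=(1-q^{-d_1})(1-q^{-d_2})$ and
  $\sum_{m\ge1}\mu_mt^m=(1-q^{-1})^2P_Y(t)$. Sorting pairs by their valuations
  $i$ and $j$ gives
  \[
    1-\beta_n=\sum_{i+j<n}q^{-d_1i-d_2j}(\mu_0-\mu_{n-i-j}).
  \]
  Multiply by $t^n$, sum over $n$, and use the identity
  \[
    (1-q^{-d_1}t)(1-q^{-d_2}t)-\mu_0t=(1-t)(1-q^{-d_1-d_2}t).\qedhere
  \]
\end{proof}

Let $\gamma_m$ be the integral of $\psi(\pi^{-m}F)$ over the triples of
primitive vectors. The next lemma is a stationary phase computation in the
spirit of \cite{Seg}, carried out after removing the three scaling directions.

\begin{lemma}\label{lem:gamma}
  Let $N=d+e+\ell-3$ and $m\ge1$. Then
  $\gamma_m\in q^{-N\lceil m/2\rceil-3}\ZZ$.
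\end{lemma}
\begin{proof}
  Write each primitive vector as a unit times a vector whose first unit entry is
  $1$. This change of variables preserves measure. By trilinearity, $\gamma_m$
  is $(1-q^{-1})^2$ times a finite sum of integrals
  \[
    \int_{\fO^\times}\int_\Omega\psi(\pi^{-m}\lambda f(z))\,dz\,d\lambda,
  \]
  where $\Omega\subset\fO^N$ is a product of copies of $\fO$ and $\fP$, and $f$
  is a polynomial over $\fO$. Let $h=\lceil m/2\rceil$ and split $\Omega$ into
  cosets $z_0+\pi^h\fO^N$. We have
  $f(z_0+\pi^hz)\equiv f(z_0)+\pi^h\nabla f(z_0)\cdot z\pmod{\fP^m}$. Hence a
  coset contributes either $0$ or
  $q^{-Nh}\int_{\fO^\times}\psi(\pi^{-m}\lambda f(z_0))\,d\lambda$. The last
  integral is $0$, $-q^{-1}$, or $1-q^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:anychar}(i)}

The series $\sum c_nt^n$ over $\QQ$ with $\ord(c_n)\ge-\rho n-O(1)$ form a ring
$\mathcal A$. It contains $\QQ[t]$ and $(1-q^{-a}t)^{-1}$ for all integers
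$a\le\rho$. By \eqref{eq:ZB}, we have to show that $B(t)\in\mathcal A$.

If $d_3\ge d_1+d_2-2$, then $\rho\ge d_2$ and $\rho\ge d_1+d_2-2$. Thus
$P_Y(t)\in\mathcal A$, and the claim follows from Lemma~\ref{lem:Y}.

If $d_3\le d_1+d_2-3$, then $\rho=N/2\ge d_3$. Sorting triples by their
valuations gives
\[
  1-\beta_n=\sum_{i+j+k<n}q^{-d_1i-d_2j-d_3k}(\gamma_0-\gamma_{n-i-j-k}).
\]
Therefore
\[
  B(t)=\frac1{1-t}-
  \frac{\sum_{m\ge1}(\gamma_0-\gamma_m)t^m}
       {(1-q^{-d_1}t)(1-q^{-d_2}t)(1-q^{-d_3}t)},
\]
which lies in $\mathcal A$ by Lemma~\ref{lem:gamma}.\qed

\section{Rationality and common denominators}\label{s:rat}

\subsection{An integral in $\kappa(M)$ variables}\label{ss:integral}

Suppose that $F$ becomes zero on subspaces of codimensions $r_1$ and $r_2$ in
two of its arguments, and let $\kappa=r_1+r_2$. Call these arguments $x$ and
$y$. The subspaces meet the standard lattices in direct summands. After changes
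of basis over $\fO$, we may therefore write $x=(x',x'')$ and $y=(y',y'')$, with
$z=(x',y')\in\fO^{r_1}\times\fO^{r_2}$, so that $F$ vanishes for $z=0$.

Integrate over the third argument. Then $\beta_n$ is the volume of the solution
set of a system
\[
  A(z)+(x'',y'')\,E(z)\equiv0\pmod{\fP^n}.
\]
Here the row $A(z)$ is bilinear in $(x',y')$, and each row of the matrix $E(z)$
is linear in $x'$ or linear in $y'$. Let $\tilde E(z)$ be $E(z)$ with the row
$A(z)$ appended. All minors of $\tilde E$ are bihomogeneous.

By the elementary divisor theorem, the row space of $E(z)$ modulo $\fP^n$ has
size $q^{\phi(n,z)}$, where
\[
  \phi(n,z)=\max\bigl\{jn-\nu(g(z)) : j\ge0,\ g\text{ a }j\times j
  \text{ minor of }E\bigr\}\ge0
\]
and the $0\times0$ minor is $1$. Define $\tilde\phi$ in the same way using
$\tilde E$. For fixed $z$, the system is soluble precisely when
$\phi=\tilde\phi$, and its solutions then have volume $q^{-\phi}$. Hence
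\begin{equation}\label{eq:int}
  \beta_n=\int_{\{z\in\fO^\kappa\,:\,\phi(n,z)=\tilde\phi(n,z)\}}
  q^{-\phi(n,z)}\,dz.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:anychar}(ii)}\label{ss:igusa}

We evaluate \eqref{eq:int} by Igusa's method; cf.\ \cite{Den}. Let
$X=\PP_K^{r_1-1}\times\PP_K^{r_2-1}$, omitting any factor with $r_i=0$. Let
$D\subset X$ be the zero set of the product of the non-zero minors of
$\tilde E$. We need a proper morphism $X'\to X$ which is an isomorphism over
$X\setminus D$, with $X'$ regular and the preimage of $D$ a divisor with strict
normal crossings. Such a morphism exists in characteristic zero \cite{Hir}. It
exists over any field if $\dim X\le3$, by embedded resolution of excellent
schemes of dimension at most two \cite{CJS}. The latter case applies if
$\kappa\le4$.

A regular $K$-variety is smooth at each $K$-rational point, and a regular
system of parameters at that point provides analytic coordinates. Thus $X'(K)$
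is a compact $K$-analytic manifold. It is a finite disjoint union of charts
$\fO^{\dim X}$ on each of which the minors (evaluated at primitive
representatives) and the Jacobian have the absolute values of constant
multiples of monomials.

On such a chart, let $\mathbf k\in\NN_0^\kappa$ consist of the valuations of the
coordinates together with $\nu(x')$ and $\nu(y')$, as far as $x'$ and $y'$ are
present. The set of $z$ belonging to $\mathbf k$ has volume
$c\,q^{-L(\mathbf k)}$, where $c\in\QQ$ and $L$ is a linear form with positive
integer coefficients. By bihomogeneity, $\phi$ and $\tilde\phi$ are maxima of
finitely many integral affine functions of $(n,\mathbf k)$.

Distinguish cases according to which of these functions attain the maxima. Then
$B(t)$ becomes a finite $\QQ$-linear combination of sums
\[
  \sum_{(n,\mathbf k)\in\Pi\cap\ZZ^{\kappa+1}}
  q^{-L(\mathbf k)-\phi(n,\mathbf k)}\,t^n,
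\]
where $\Pi$ is a rational polyhedron in the non-negative orthant on whose
integer points $\phi$ is affine. These points form a finite disjoint union of
translates of monoids. Each monoid is generated by linearly independent vectors
taken from a finite set which depends only on the recession cone of $\Pi$. A
generator contributes a factor $(1-q^at^b)^{-1}$ with $a\in\ZZ$ and $b\ge0$. If
$b=0$, then $a<0$, because $L$ is positive and $\phi\ge0$.

Thus $B(t)$ is a finite sum of polynomials, each divided by at most $\kappa+1$
factors $1-q^at^b$ with $b\ge1$. Taking $\kappa=\kappa(M)$ proves rationality
and the bound on orders. The real parts of the poles are at most $d$ since
$\ask(M_n)\le q^{dn}$. They are at least $d-\rho$ by
Theorem~\ref{thm:anychar}(i) and Lemma~\ref{lem:poles}.\qed

\subsection{Proof of the bounds in Theorem~\ref{thm:main}}

Part (ii) follows from $\kappa(M)\le\min(d,e,\ell)$. For (i), we use
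\S\ref{ss:integral} with $r_1=d$ and $r_2=0$, a choice available for every $F$.
The pairs $(a,b)$ in \S\ref{ss:igusa} depend only on the linear parts of the
affine functions involved. These are determined by the sizes and degrees of the
minors, and by the multiplicities of the minors and the Jacobian along the
components of the divisor in $X'$.

The coefficients of $F$ are the coordinates of an affine space over $\QQ$. Let
$S$ be an integral subvariety of it. Choose a resolution as above for the form
over $\QQ(S)$. Over a dense open subset of $S$, the same minors are non-zero,
and the resolution spreads out to a family of resolutions with the same
multiplicities. By Noetherian induction, finitely many such families cover the
affine space. Every form over a field of characteristic zero obtains a
resolution from one of them by base change.

Consequently, one finite list of pairs $(a_i,b_i)$, with suitable repetitions,
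yields a denominator of $\Zeta_M(T)$ for all $\fO$ and $M$. By
Theorem~\ref{thm:anychar}(ii), factors with $a_i/b_i\notin[d-\rho,d]$ vanish at
no pole and can be deleted. The resulting numerator has coefficients in
$\ZZ[1/q]$ because $\Zeta_M(T)$ does.\qed

\section{Modules with extremal poles}\label{s:sharp}

Let $K$ have characteristic zero. We complete the proof of
Theorem~\ref{thm:main}.

\subsection{Elementary cases}

The zero module has a pole at $d$. Next, take the diagonal $d_1\times d_1$
matrices, padded with zeros. Here
$\ask(M_n)=q^{(d-d_1)n}(1+n(1-q^{-1}))^{d_1}$ by \cite[\S5.4]{R1}, so there is a
pole of order $d_1+1$.

It remains to find $\Phi\colon\fO^{d_1}\times\fO^{d_2}\to\fO^{d_3}$ such that
$B(t)$ has a pole at $t=q^\rho$. Components of $\Phi$ not specified below are
zero. By Lemma~\ref{lem:Y}, every pole of $P_Y(t)$ is a pole of $B(t)$.

If $d_1=1$, then $\rho=d_2$. Take $\Phi=(x_1y_j)_j$. Then $Y$ is empty, and
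Lemma~\ref{lem:Y} exhibits the pole.

If $d_1\ge2$ and $d_3\ge d_1+d_2-2$, then $\rho=d_1+d_2-2$. Take the components
$x_1y_j$ and $x_iy_1$ for $i,j\ge2$. Then $Y$ is the disjoint union of a reduced
point and the subscheme $\PP^{d_1-2}\times\PP^{d_2-2}$ given by $x_1=y_1=0$.
Thus $\#Y(\fO_m)=1+Cq^{(d_1+d_2-4)m}$ with $C>0$, and $P_Y(t)$ has a pole at
$q^\rho$.

\subsection{Nodal linear sections of Segre varieties}

The remaining case uses a scheme $Y$ with a single node. For $r\ge2$, let
$Q_r=u_1u_2+u_3u_4+\cdots$ be the quadratic form in $r$ variables whose last
term is $u_{r-1}u_r$ if $r$ is even and $u_r^2$ if $r$ is odd.

\begin{lemma}\label{lem:Q}
  Let $v_m$ be the volume of $\{u\in\fO^r:Q_r(u)\in\fP^m\}$. Then
  \[
    \sum_{m\ge0}v_mt^m=\frac1{1-q^{-1}t}
    \Bigl(1+(1-q^{-1})\sum_{k\ge1,\ kr\text{ even}}q^{-kr/2}t^k\Bigr).
  \]
  This function has a pole at $t=q^{r/2}$, which is double if $r=2$.
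\end{lemma}
\begin{proof}
  We have
  $v_m=q^{-m}\int_{\pi^{-m}\fO}\int_{\fO^r}\psi(\lambda Q_r(u))\,du\,d\lambda$.
  For $\nu(\lambda)=-k\le0$, each hyperbolic plane contributes a factor $q^{-k}$
  to the inner integral. Moreover,
  $\int_{\pi^{-k}\fO}\int_\fO\psi(\lambda u^2)\,du\,d\lambda
  =q^{\lfloor k/2\rfloor}$. Hence, for $k\ge1$, the part of the double integral
  with $\nu(\lambda)=-k$ is $(1-q^{-1})q^{k-kr/2}$ if $kr$ is even and $0$
  otherwise. The part with $\lambda\in\fO$ is $1$. Now sum over $k$ and $m$.
\end{proof}

\begin{prop}
  If $d_3\le d_1+d_2-3$, then there is a map $\Phi$ such that $P_Y(t)$ has a pole
  at $t=q^{(d_1+d_2+d_3-3)/2}$.
\end{prop}
\begin{proof}
  Write $c=d_3$ and $r=d_1+d_2-1-c$, so that $2\le r\le d_1-1$. Let
  $o\in\PP^{d_1-1}\times\PP^{d_2-1}$ be the point given by the first basis
  vectors. The hypersurface defined by $F_0=\sum_{i=2}^{d_1}x_iy_i$ is singular
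  exactly along a linear space $S\cong\PP^{d_2-d_1}$ through $o$.

  Consider tuples $(F_1,\dots,F_{c-1})$ of bilinear forms over $K$ vanishing at
  $o$. The linear system of such forms has no other base point, and
  $c-1\ge\dim S$. By Bertini's theorem, a Zariski dense open set of tuples
  satisfies:
  \begin{itemize}
  \item[(a)] $dF_0,\dots,dF_{c-1}$ are linearly independent at every common zero
    of $F_0,\dots,F_{c-1}$ other than $o$.
  \end{itemize}
  In the chart $x_1=y_1=1$, the linear parts of $F_1,\dots,F_{c-1}$ can be
  prescribed freely, and $F_0$ is a quadratic form. Every quadratic space of
  dimension $r\le d_1-1$ embeds in a sum of $d_1-1$ hyperbolic planes. Hence some
  tuple satisfies:
  \begin{itemize}
  \item[(b)] the linear parts of $F_1,\dots,F_{c-1}$ are independent, and the
    restriction of $F_0$ to their common kernel is isometric to $Q_r$.
  \end{itemize}
  Condition (b) is open in the $\pi$-adic topology, so it holds on a Zariski
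  dense set. Choose a tuple satisfying (a) and (b), rescale it to have
  coefficients in $\fO$, and let $\Phi=(F_0,\dots,F_{c-1})$.

  The coefficient of $t^m$ in $P_Y(t)$ is the volume of
  $\{\Phi\equiv0\bmod\fP^m\}$ in $\PP^{d_1-1}(K)\times\PP^{d_2-1}(K)$. By (b)
  and the Morse lemma, there are analytic coordinates
  $(z_1,\dots,z_{c-1},u_1,\dots,u_r)$ at $o$ such that $F_i=z_i$ for $i\ge1$ and
  $F_0=Q_r(u)+\sum z_ig_i$. We have $g_i(o)=0$ because $dF_0$ vanishes at $o$.

  Let $U$ be the neighbourhood on which all coordinates lie in $\fP^h$. Choose
  $h$ so large that the $g_i$ are integral on $U$ and the measure has constant
  density there. For large $m$, the contribution of $U$ to the volume is
  $Cq^{-(c-1)m}v_{m-2h}$, where $C>0$. By (a), compactness, and the implicit
  function theorem, the complement of $U$ contributes $C'q^{-cm}$ for large $m$.

  By Lemma~\ref{lem:Q}, the first contribution has a pole at
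  $q^{c-1+r/2}=q^{(d_1+d_2+d_3-3)/2}$. The second has at most a simple pole at
  $q^c$. If $r>2$, these points are distinct. If $r=2$, the first pole is double.
  In neither case can it cancel.
\end{proof}

\section{Lie algebras and orbits of unipotent groups}\label{s:lie}

\subsection{Proof of Theorem~\ref{thm:nil}(i)}

Let $\Uni_d$ denote the group of upper unitriangular matrices. The following
holds in any characteristic.

\begin{prop}\label{prop:orbits}
  Let $d\ge2$, $n\ge1$, and $G\le\Uni_d(\fO_n)$. The number of orbits of $G$ on
  $\fO_n^d$ is divisible by $q^{\lceil n/(d-1)\rceil-1}$.
\end{prop}
\begin{proof}
  The last basis vector $e_d$ is fixed by $G$. Hence the group
  $\Gamma=\fO_n\rtimes\fO_n^\times$ of maps $x\mapsto\lambda x+\tau e_d$ commutes
  with $G$ and permutes its orbits. It suffices to show that the stabiliser in
  $\Gamma$ of any orbit $xG$ has index divisible by the given number.

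  Let $x'=(x_1,\dots,x_{d-1})$ have valuation $j$, where $j=n$ if $x'=0$. Suppose
  that $\lambda x+\tau e_d=xg$ with $g\in G$. Then $\lambda x'=x'g'$ for a
  unitriangular matrix $g'$ of size $d-1$. Thus
  $(\lambda-1)^{d-1}x'=x'(g'-1)^{d-1}=0$, and so $\lambda\equiv1\pmod{\fP^k}$ for
  $k=\lceil(n-j)/(d-1)\rceil$. If $\lambda=1$, then
  $\tau=\sum_{i<d}x_ig_{id}\equiv0\pmod{\fP^j}$. The index is therefore divisible
  by $q^{j+\max(k-1,0)}$. Finally, $j+k\ge\lceil n/(d-1)\rceil$.
\end{proof}

Now let $K$ have characteristic zero and let $\fg\subset\Nil_d(\fO)$ be a Lie
subalgebra. It is shown in \cite[\S8.4]{R1} that, for sufficiently large $m$,
the set $G=\exp(\fP^m\fg)$ is a subgroup of $\mathrm{GL}_d(\fO)$ and
$q^{dm}\ask(\fg_n)=|\fO_{n+m}^d/G|$ for all $n$. Since $G\le\Uni_d(\fO)$,
Proposition~\ref{prop:orbits} gives $\ord(\ask(\fg_n))\ge n/(d-1)-O(1)$. Apply
Lemma~\ref{lem:poles}.\qed

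\subsection{Semidirect sums}

Both remaining examples have the following form. Let
$\fh\subset\Gl_a(\fO)\oplus\Gl_b(\fO)$ be a Lie subalgebra. Let
$M\subset\Mat_{a\times b}(\fO)$ be a submodule \emph{normalised} by $\fh$,
meaning that $mh_2-h_1m\in M$ for all $m\in M$ and $(h_1,h_2)\in\fh$. Then
\[
  \fh\ltimes M=\left\{\begin{bmatrix}h_1&m\\0&h_2\end{bmatrix}:
  (h_1,h_2)\in\fh,\ m\in M\right\}
\]
is a Lie subalgebra of $\Gl_{a+b}(\fO)$. For a pair $z=(x,y)$ consisting of a
row $x\in\fO_n^a$ and a column $y\in\fO_n^b$, write
$z\fh=\{(xh_1,-h_2y):(h_1,h_2)\in\fh\}$.

\begin{lemma}\label{lem:semi}
  $\displaystyle\ask\bigl((\fh\ltimes M)_n\bigr)
  =\sum_{z=(x,y),\ xMy=0}|z\fh|^{-1}$.
\end{lemma}
\begin{proof}
  The kernel of the displayed matrix consists of the $(x,w)$ with $xh_1=0$ and
  $xm+wh_2=0$. Fix $x$ and $(h_1,h_2)$. The number of $w$ solving the second
  equation is $q^{-bn}\sum_{w,y}\psi(\pi^{-n}(xm+wh_2)y)$. Its average over
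  $m\in M_n$ is the number of $y$ with $xMy=0$ and $h_2y=0$. It remains to
  average over $\fh$. The probability that $xh_1=0$ and $h_2y=0$ is
  $|z\fh|^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nil}(ii)}

Write $d=2k+2$, so that $k\ge4$. We construct two Lie algebras and show that the
difference of their ask zeta functions has a pole of real part at most $3/k$.

\paragraph{The Lie algebras.}
In terms of elementary $k\times k$ matrices, let $J=\sum_iE_{i,i+1}$ and
$L=\sum_iiE_{i,i+1}$. Then $[J^r,L]=rJ^{r+1}$. Hence $(L,L)$ and the pairs
$(J^r,0)$ and $(0,J^r)$ for $r\ge1$ span a Lie algebra $\fh$. For
$\delta\in\{0,1\}$, the module
\[
  M^{(\delta)}=\{m\in\Mat_k(\fO):\trace(mJ^r)=0\text{ for all }r\ge\delta\}
\]
is normalised by $\fh$, because
$\trace((mh_2-h_1m)J^r)=\trace(m(h_2J^r-J^rh_1))$.

Let $\tilde M^{(\delta)}\subset\Mat_{k+1}(\fO)$ consist of the matrices
$\left[\begin{smallmatrix}m&*\\ *&0\end{smallmatrix}\right]$ with
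$m\in M^{(\delta)}$. Extend both components of each element of $\fh$ by a zero
last row and column. We obtain Lie algebras
$\fg^{(\delta)}=\fh\ltimes\tilde M^{(\delta)}\subset\Nil_d(\fO)$.

For $x,y\in\fO_n^k$, we have $xmy=\trace(m\,yx)$. The powers of $J$ span direct
summands of $\Mat_k(\fO)$. Thus $xM^{(\delta)}y=0$ if and only if
$yx\in J^\delta\fO_n[J]$. Let $\Delta$ be the set of $z=(x,y)$ such that $yx$ is
a polynomial in $J$ with non-zero constant term. The two additional coordinates
are only required to annihilate $y$ and $x$, respectively. Lemma~\ref{lem:semi}
therefore gives
\begin{equation}\label{eq:diff}
  \ask(\fg^{(0)}_n)-\ask(\fg^{(1)}_n)
  =\sum_{z=(x,y)\in\Delta}q^{\nu(x)+\nu(y)}|z\fh|^{-1}.
\end{equation}

\paragraph{The set $\Delta$.}
Write $x=\pi^i\tilde x$ and $y=\pi^j\tilde y$ with $\tilde x,\tilde y$ primitive,
and let $m=n-i-j$. For $z\in\Delta$, we have $m\ge1$ and
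$\tilde y\tilde x\in\fO_m[J]$. Modulo $\fP$, this matrix has rank one, so it is a
multiple of $J^{k-1}$. Hence $\lambda=\tilde x_k$ and $\mu=\tilde y_1$ are units.
Compare the first rows and the last columns in
$J\tilde y\tilde x=\tilde y\tilde xJ$. We find $\varepsilon\in\fO_m$ with
$\tilde xJ=\varepsilon\tilde x$ and $J\tilde y=\varepsilon\tilde y$, that is,
\begin{equation}\label{eq:curve}
  \tilde x\equiv\lambda(\varepsilon^{k-1},\dots,\varepsilon,1),\quad
  \tilde y\equiv\mu(1,\varepsilon,\dots,\varepsilon^{k-1})^\top,\quad
  \varepsilon^k\equiv0\pmod{\fP^m}.
\end{equation}
Conversely, \eqref{eq:curve} implies that $\tilde y\tilde x$ is a polynomial in
$J$ over $\fO_m$ with constant term $\lambda\mu\varepsilon^{k-1}$. So $\Delta$ is
the disjoint union of the sets $\Delta(i,j,\theta)$ defined by \eqref{eq:curve}
and $\nu(\varepsilon)=\theta$, where
\[
  m/k\le\theta<m/(k-1).
\]
In particular, $\theta\ge1$ and $2\theta<m$.

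\paragraph{Divisibility of the contributions.}
As $p\ge d$, the set $H=\exp(\fh)$ is a group. It acts on pairs by
$(x,y)\mapsto(x\exp(h_1),\exp(-h_2)y)$ and preserves $\Delta$. The exponential
map is a bijection between the reductions of $\fh$ and $H$ modulo $\fP^n$. It
takes the annihilator of $z$ onto the stabiliser of $z$, since $\exp(a)-1$ is
the product of $a$ and an invertible polynomial in $a$; cf.\
\cite[\S\S8.3, 8.5]{R1}. Thus $|z\fh|=|zH|$, and the sum of $|z\fh|^{-1}$ over an
$H$-stable set is its number of orbits.

The group $H$ acts on $x$ and $y$ by upper unitriangular matrices. By
\eqref{eq:curve}, it therefore preserves $\Delta(i,j,\theta)$ and each fibre of
the map
\[
  \Delta(i,j,\theta)\to(\fO_\theta^\times)^3,\qquad
  z\mapsto(\tilde x_k,\ \pi^{-\theta}\tilde x_{k-1},\ \tilde y_1).
\]
Consider the scalings of $x$ and of $y$ by units, and the maps
$(x,y)\mapsto(xD,D^{-1}y)$ with $D=\diag(c^{k-1},\dots,c,1)$ and
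$c\in\fO^\times$. They normalise $H$, and together they permute the fibres
transitively. So all fibres contain the same number of $H$-orbits. Hence the
contribution of $\Delta(i,j,\theta)$ to \eqref{eq:diff} is an integer multiple
of
\begin{equation}\label{eq:packet}
  (q-1)^3q^{\,i+j+3\theta-3}.
\end{equation}

\paragraph{The leading term.}
Let $i=j=0$. Then $\Delta(0,0,\theta)$ has $(1-q^{-1})^3q^{3n-\theta}$ elements.
For $z$ in this set, $(xL)_b=(b-1)\varepsilon x_b$ and
$(Ly)_b=b\,\varepsilon y_b$. Thus $z\fh$ is generated by
\[
  (\varepsilon x,0),\qquad(0,\varepsilon y),\qquad
  \Bigl(\bigl((b-k)\varepsilon x_b\bigr)_b,\
        \bigl((1-b)\varepsilon y_b\bigr)_b\Bigr).
\]
These vectors have valuations $\theta$, $\theta$, and $2\theta$. The third one
vanishes in the positions of the units $x_k$ and $y_1$, so the three cyclic
modules form a direct sum. Hence $|z\fh|=q^{3n-4\theta}$, and the contribution
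of $\Delta(0,0,\theta)$ is exactly \eqref{eq:packet}.

Let $n$ be a positive multiple of $k$. For every admissible triple,
\[
  i+j+3\theta\ge 3n/k+(i+j)(1-3/k).
\]
As $k\ge4$, the minimum $3n/k$ is attained only at $(0,0,n/k)$. So
\eqref{eq:diff} has valuation exactly $3n/k-3$. By Lemma~\ref{lem:poles}, one of
$\zeta_{\fg^{(0)}}(s)$ and $\zeta_{\fg^{(1)}}(s)$ has a pole of real part at most
$3/k=6/(d-2)$.\qed

\subsection{Proof of Theorem~\ref{thm:charp}}

Let $K$ have characteristic $p$. Write $x=(x_0,x_1)$ and $y=(y_i)_{i\in\FF_p}$.
Let $M\subset\Mat_{2\times p}(\fO)$ be spanned by the matrices $m_i$ with
$xm_iy=x_0y_i-x_1y_{i+1}$. Let $\fh$ consist of the pairs
\[
  h_1=\diag(\alpha,\alpha+\gamma),\qquad
  h_2=\diag(\beta+i\gamma)_{i\in\FF_p}\qquad(\alpha,\beta,\gamma\in\fO).
\]
Then $m_ih_2-h_1m_i=(\beta-\alpha+i\gamma)m_i$, so $\fg=\fh\ltimes M$ is a Lie
subalgebra of $\Gl_{p+2}(\fO)$. By Lemma~\ref{lem:semi}, $\ask(\fg_n)$ is the sum
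of $|z\fh|^{-1}$ over the solutions $z=(x,y)$ in $\fO_n$ of
\begin{equation}\label{eq:cycle}
  x_0y_i=x_1y_{i+1}\qquad(i\in\FF_p).
\end{equation}

By the \emph{length} of an element of $\fO_n$, we mean that of the ideal it
generates. Let $\xi_0,\xi_1$ be the lengths of $x_0,x_1$. Let $\eta_1\ge\eta_2$
be the two largest lengths of entries of $y$, the first occurring at $i_1$.
Differences of distinct elements of $\FF_p$ are units. Hence the annihilator of
$z$ in $\fh$ is given by
\begin{equation}\label{eq:ann}
  \alpha\in\fP^{\xi_0},\quad\alpha+\gamma\in\fP^{\xi_1},\quad
  \gamma\in\fP^{\eta_2},\quad\beta+i_1\gamma\in\fP^{\eta_1}.
\end{equation}
So $\log_q|z\fh|$ is the sum of $\eta_1$ and the two largest of
$\xi_0,\xi_1,\eta_2$.

\paragraph{Solutions with a vanishing product.}
Fix the lengths of all entries of $z$, and suppose that they force both sides of
\eqref{eq:cycle} to vanish for some $i=i_0$. Choose integers $c_i$ representing
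the $i\in\FF_p$ such that $c_{i+1}=c_i+1$ for $i\ne i_0$. The group $(1+\fP)^3$
acts on the solutions with the given lengths, with $(a,b,c)$ acting by
\[
  x_0\mapsto ax_0,\qquad x_1\mapsto acx_1,\qquad
  y_i\mapsto(bc^{c_i})^{-1}y_i.
\]
The differences of distinct $c_i$ are prime to $p$. The stabiliser of $z$ is
therefore given by the multiplicative analogue of \eqref{eq:ann}, with
$1+\fP^{\max(l,1)}$ in place of $\fP^l$. Thus the size of the orbit of $z$ is an
integer multiple of $q^{-3}|z\fh|$. Altogether, the solutions with a vanishing
product contribute an element of $q^{-3}\ZZ$.

\paragraph{The remaining solutions.}
Suppose that no product in \eqref{eq:cycle} vanishes. Summing valuations over
$i\in\FF_p$ shows that $x_0$ and $x_1$ have the same valuation $a$. Then all
$y_i$ have the same valuation $b$, and $m=n-a-b\ge1$.

Write $x_1=ux_0$ with $u\in\fO_{n-a}^\times$. The equations say that
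$\pi^{-b}y_i\equiv u\pi^{-b}y_{i+1}\pmod{\fP^m}$. They are consistent if and only
if $u^p\equiv1\pmod{\fP^m}$, that is, $u\equiv1\pmod{\fP^{\lceil m/p\rceil}}$.
Choosing $x_0$, $u$, $y_0$, and the other $y_i$ in turn, we find
\[
  (1-q^{-1})q^{n-a}\cdot q^{n-a-\lceil m/p\rceil}\cdot(1-q^{-1})q^{n-b}
  \cdot q^{(p-1)a}
\]
solutions. Each has $|z\fh|=q^{3n-a-b-\min(a,b)}$. Therefore
\[
  \ask(\fg_n)\equiv(1-q^{-1})^2\sum_{a+b<n}
  q^{(p-2)a+\min(a,b)-\lceil(n-a-b)/p\rceil}\pmod{q^{-3}\ZZ}.
\]
Let $n>1$ and $n\equiv1\pmod p$. The term with $a=b=0$ has valuation
$-\lceil n/p\rceil-2<-3$, and every other term has larger valuation.\qed

\end{document}
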